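# Torsion in free central extensions of groups: the prime power case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=F/R$ with $F$ free, and suppose that $G$ has no element of prime order $p$. We prove that, for every $k\ge1$, the torsion subgroup of $F/[\gamma_{p^k}R,F]$ is isomorphic to $H_{2k+2}(G,\mathbb Z/p)$. This was known for $k=1$ and for $p^k=4$. The result completes the determination of the torsion in the relatively free groups $F/[\gamma_c(F'),F]$, begun by C. K. Gupta in 1973. It follows from a structure theorem: the $p^k$-th Lie power of the relation module is a $(2k+2)$-nd syzygy of $\mathbb Z/p$.

## 1. Introduction

Let $F$ be a free group, $R$ a normal subgroup, $G=F/R$, and $c\ge2$. Write $\gamma_cR$ for the $c$-th term of the lower central series of $R$. Consider the free central extension
$$1\to \gamma_cR/[\gamma_cR,F]\to F/[\gamma_cR,F]\to F/\gamma_cR\to1 .$$
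It is classical that $F/\gamma_cR$ is torsion-free. The elements of finite order in the middle group therefore form a subgroup $t_c(F,R)$ of the central kernel. By Hopf's formula, this is also the torsion subgroup of the Schur multiplier $H_2(F/\gamma_cR,\mathbb Z)$. The problem is to determine it.

### Previous results

* Gupta [Gu] discovered that the free centre-by-metabelian group $F/[F'',F]$ can have torsion. Kuz'min [Ku] introduced homological methods to explain this.
* The exponent of $t_c(F,R)$ divides $c$ for $c\ge3$, and divides $4$ for $c=2$ (Kuz'min, Stöhr; see [St1]).
* If $p$ is prime and $G$ has no $p$-torsion, then $t_p(F,R)\cong H_4(G,\mathbb Z/p)$ (Stöhr, 1987 [St1]).
* If $G$ has no $2$-torsion, then $t_4(F,R)\cong H_6(G,\mathbb Z/2)$ (Stöhr, 1993 [St2]).
* If $c$ is not a prime power and $G$ has no nontrivial element of order dividing $c$, then $t_c(F,R)=0$ (Johnson and Stöhr, 2010 [JS]).

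These results leave the prime powers $c=8,9,16,25,27,\dots$. To my knowledge none of these cases has been settled, even for $R=F'$. See the historical account in [St3], and the recent paper [GIM], whose corresponding formulas cover $c=p$ and $c=4$.

### New results

**Theorem A.** *Let $p$ be a prime, and suppose that $G=F/R$ has no element of order $p$. For every $k\ge1$ there is an isomorphism, natural in the presentation,*
$$t_{p^k}(F,R)\cong H_{2k+2}(G,\mathbb Z/p).$$
*If $c\ge2$ is not a power of $p$, then $t_c(F,R)$ has no element of order $p$.*

The new cases are all $p^k>4$ with $k\ge2$. The proof is uniform in $c$ and uses none of the results listed above. Taking $G=\mathbb Z^d$ gives the following.

**Corollary.** *If $F$ has finite rank $d$, the torsion subgroup of $F/[\gamma_{p^k}(F'),F]$ is elementary abelian of rank $\binom d{2k+2}$. Thus, for $c\geq 2$, the group $F/[\gamma_c(F'),F]$ has nontrivial torsion if and only if $c=p^k$ is a prime power and $d\ge 2k+2$.*

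Theorem A comes from a statement about the relation module $M=R/R'$ and its Lie powers $L^c(M)\cong\gamma_cR/\gamma_{c+1}R$. Call a subring $K\subseteq\mathbb Q$ *admissible* for $(G,c)$ if it inverts every prime that both divides $c$ and is the order of an element of $G$. For torsion-free $G$, the ring $\mathbb Z$ is admissible.

**Theorem B.** *Let $G=F/R$ be any group, let $c\ge2$, and let $K$ be admissible.*

1. *If $c=p^k$ for a prime $p$ not invertible in $K$, there is an exact sequence of $KG$-modules*
$$0\to K\otimes L^c(M)\to P_{2k+1}\to\cdots\to P_0\to\mathbb Z/p\to0$$
*with every $P_i$ projective and with trivial action on $\mathbb Z/p$. It is natural in the presentation.*
2. *In all other cases $K\otimes L^c(M)$ is a projective $KG$-module.*

Part 2 contains the theorem of Kovács and Stöhr [KS] that $L^c(M/pM)$ is a projective $\mathbb F_pG$-module when $p\nmid c$.

The hypothesis on $G$ in Theorem A is sharp in the following sense.

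**Proposition C.** *Suppose that $p$ divides $c$ and that $G$ has an element of order $p$. Then the $p$-primary part of $t_c(F,R)$ has arbitrarily large cardinality as the presentation of $G$ varies.*

We do not compute the torsion for individual presentations in that situation. Our results determine its $p$-primary part in exactly those cases where it depends only on $G$ and $c$.

### Method

Our use of a Mackey decomposition follows Erdmann and Tan's study [ET] of the symmetric group module $\operatorname{Lie}(pm)$, $p\nmid m$. They use an exact sequence of Erdmann and Schocker [ES] to replace this module, modulo projectives, by a Heller translate of a module built from $\operatorname{Lie}(m)$. A Mackey decomposition then separates the projective summands according to their stabilisers.

Here a Mackey decomposition shows that $L^c(M)$ agrees, modulo projectives, with a complex $A_c$ that does not depend on $G$ (Section 3). We then use a sequence, analogous to the Erdmann–Schocker sequence, linking degrees $m$ and $pm$ for *every* $m$, obtained from the integral shuffle algebra (Section 4). Each passage from $m$ to $pm$ shifts degree by two, which accounts for the number $2k+2$.

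Dimension shifting along the relation sequence goes back, in this problem, to Kuz'min and Stöhr. Cosimplicial models and duality were used for presentations of abelian groups in [IMP].

## 2. Preliminaries

Let $K$ be a subring of $\mathbb Q$ and $V$ a free $K$-module. Write $L(V)=\bigoplus_{n\geq1} L^n(V)$ for the free Lie $K$-algebra on $V$. The module $L^n(V)$ is free, is a $K$-direct summand of $V^{\otimes n}$, and commutes with extension of scalars. Groups act on it diagonally.

By the Magnus–Witt theorem, $\gamma_cR/\gamma_{c+1}R\cong L^c(M)$. Taking coinvariants gives
$$\gamma_cR/[\gamma_cR,F]\cong L^c(M)_G. \tag{1}$$
We also have the exact relation sequence, natural in the presentation,
$$0\to M\to P\to\mathbb ZG\to\mathbb Z\to0. \tag{2}$$
Here $P$ is a free $\mathbb ZG$-module with one basis element for each free generator $x$ of $F$, and that basis element maps to $xR-1$. The sequence splits over $\mathbb Z$.

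Let $N$ denote the normalised cochain complex of a cosimplicial module, so that $N^nY$ is the intersection of the kernels of the codegeneracies on $Y^n$. Let $D$ be its inverse under the Dold–Kan correspondence. Thus
$$(DC)^n=\bigoplus_{\sigma:[n]\twoheadrightarrow[j]}C^j,$$
where $\sigma$ runs over order-preserving surjections. We use three standard facts [DP].

* **(D1)** The functors $N$ and $D$ are exact, and $N^nY$ is a natural direct summand of $Y^n$.
* **(D2)** Cochain homotopies correspond to cosimplicial homotopies. The latter are preserved by any functor applied degreewise. Hence $C\mapsto NL^c(DC)$ preserves homotopy equivalences of complexes of free $K$-modules.
* **(D3)** If $C$ vanishes above degree $2$, then $N((DC)^{\otimes c})$ vanishes above degree $2c$.

To see (D3), note that $N^n$ is the sum of the terms indexed by those tuples $(\sigma_1,\dots,\sigma_c)$ in which, for each $0\le i<n$, some $\sigma_t$ satisfies $\sigma_t(i)\ne\sigma_t(i+1)$. Each $\sigma_t$ has at most two such jumps.

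Let $\mathbb Z[-2]$ be the cochain complex consisting of $\mathbb Z$ in degree $2$, and define
$$A_c=NL^c(D\,\mathbb Z[-2]).$$
This is a bounded complex of finitely generated free abelian groups. Our main computation, proved in Section 4, is the following.

**Theorem D.** *For $c\ge2$,*
$$H^j(A_c)\cong\begin{cases}\mathbb Z/p&\text{if $c=p^k$ for a prime $p$, and } j=2k+2,\\ 0&\text{otherwise.}\end{cases}$$

## 3. Removing the projective part

In this section we deduce Theorems A and B from Theorem D.

**Lemma 1.** *Let $K$ be admissible for $(G,c)$. Let $T$ be a free $K$-module with trivial $G$-action, and $W$ a free $KG$-module. Then $L^c(T\oplus W)/L^c(T)$ is a projective $KG$-module.*

*Proof.* Choose a basis of $T$, and a $K$-basis of $W$ that $G$ permutes freely. By Lazard elimination [Bo, Ch. II, §2.9], $L(T\oplus W)$ is the direct sum of $L(T)$ and an ideal that is a free Lie algebra on the set $Y$ of elements
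$$[t_1,[t_2,\dots,[t_i,w]\dots]],\qquad i\ge0.$$
Here $t_1,\dots,t_i$ and $w$ run over the chosen bases. Give the displayed element weight $i+1$. The group $G$ permutes $Y$ freely and preserves weights.

Decomposing the ideal by multidegree in $Y$ gives
$$L^c(T\oplus W)/L^c(T)\cong\bigoplus_\alpha L_\alpha ,$$
where $\alpha$ runs over the finitely supported functions $Y\to\mathbb Z_{\ge0}$ with $\sum_y\alpha(y)\operatorname{wt}(y)=c$. Each $L_\alpha$ is $K$-free, and $gL_\alpha=L_{g\alpha}$. If $G_\alpha$ denotes the stabiliser of $\alpha$, this module is therefore
$$\bigoplus_{\alpha \bmod G}\operatorname{Ind}_{G_\alpha}^G L_\alpha. \tag{3}$$

The group $G_\alpha$ acts freely on the finite nonempty support of $\alpha$, and $\alpha(y)\operatorname{wt}(y)$ is constant on its orbits. Hence $G_\alpha$ is finite and its order divides $c$. By Cauchy's theorem and admissibility, $|G_\alpha|$ is invertible in $K$. Averaging shows that $L_\alpha$ is projective over $KG_\alpha$. So every summand in (3) is projective over $KG$. ∎

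*Proof of Theorem B.* Let $C$ be the complex
$$K\otimes P\to KG\to K$$
from (2), placed in degrees $0,1,2$. Put $X=NL^c(DC)$. This is a complex of $KG$-modules, and it is bounded by (D3).

The inclusion of $K\otimes M$ in degree $0$ of $C$ is $KG$-linear and is a homotopy equivalence over $K$. By (D2),
$$H^0(X)=K\otimes L^c(M),\qquad H^j(X)=0\quad(j>0).$$

The last term of $C$ is a subcomplex $K[-2]$. It gives a subcomplex $K\otimes A_c\subseteq X$ with trivial $G$-action. Put
$$B=X/(K\otimes A_c).$$
Each $(DC)^n$ is the direct sum of $(DK[-2])^n$ and a free $KG$-module. By Lemma 1 and (D1), $B$ is a bounded complex of projective $KG$-modules.

Theorem D gives $H^0(A_c)=H^1(A_c)=0$. The long exact cohomology sequence then yields isomorphisms of $KG$-modules
$$H^0(B)\cong K\otimes L^c(M),\qquad H^j(B)\cong K\otimes H^{j+1}(A_c)\quad(j\ge1).$$

If a bounded complex of projectives is exact in all degrees greater than $s$, then its module $Z^s$ of $s$-cocycles is projective. This follows by splitting off terms successively from the top.

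In case 2, $B$ is exact in all positive degrees. Hence $K\otimes L^c(M)\cong Z^0(B)$ is projective.

In case 1, the only cohomology of $B$ in positive degrees is the trivial module $\mathbb Z/p$ in degree $2k+1$. Hence $Z^{2k+1}(B)$ is projective, and
$$0\to K\otimes L^c(M)\to B^0\to\cdots\to B^{2k}\to Z^{2k+1}(B)\to\mathbb Z/p\to0$$
is the required sequence.

A morphism between presentations of $G$ induces a map of the complexes $C$ that is the identity on $K[-2]$. It therefore induces a map of these sequences that is the identity on $\mathbb Z/p$. ∎

*Proof of Theorem A.* If $c=p^k$, then $K=\mathbb Z$ is admissible. Dimension shifting along the sequence of Theorem B(1) gives a natural exact sequence
$$0\to H_{2k+2}(G,\mathbb Z/p)\to L^c(M)_G\to(P_{2k+1})_G.$$
The first group is killed by $p$, and the last is free abelian. So the first group is exactly the torsion subgroup of $L^c(M)_G$. Now apply (1).

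If $c$ is not a power of $p$, take $K=\mathbb Z_{(p)}$, which is admissible. By Theorem B(2), $\mathbb Z_{(p)}\otimes L^c(M)_G$ is a projective $\mathbb Z_{(p)}$-module. Thus $L^c(M)_G$ has no $p$-torsion. ∎

The last paragraph also applies to an arbitrary group $G$ when $p\nmid c$.

## 4. Proof of Theorem D

The groups $H^j(A_c)$ are finitely generated, so it suffices to compute them after localising at each prime. Throughout this section fix a prime $p$, put $K=\mathbb Z_{(p)}$, and write $V^\vee=\operatorname{Hom}_K(V,K)$.

### 4.1. Indecomposables of the shuffle algebra

For an augmented commutative $K$-algebra $S$ with augmentation ideal $I$, put $Q(S)=I/I^2$.

Let $V$ be a finitely generated free $K$-module. Its shuffle algebra is $\operatorname{Sh}(V)=\bigoplus_{n\ge0}V^{\otimes n}$, with the commutative shuffle product. We call $n$ the *weight*. All products and powers below are shuffle products.

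Let $Q_n(V)$ be the weight $n$ part of $Q(\operatorname{Sh}(V))$. Let $\tau_n(V)$ be its torsion submodule, and put $\overline Q_n(V)=Q_n(V)/\tau_n(V)$. These are functors of $V$.

Over $\mathbb Q$, a homogeneous tensor of positive weight is a Lie element if and only if it is orthogonal to all shuffles of two nonempty words [Re, Theorem 3.1]. Since $L^n(V^\vee)$ is a direct summand of $(V^\vee)^{\otimes n}$, the same holds over $K$. So there are natural isomorphisms
$$L^n(V^\vee)\cong Q_n(V)^\vee=\overline Q_n(V)^\vee. \tag{4}$$

Choose an ordered basis of $V$. We use the integral form of Radford's theorem ([Ra]; [Re, Theorem 6.1]): if each Lyndon word $\ell$ occurs $n_\ell$ times in the Lyndon factorisation of a word $w$, then
$$\prod_\ell \frac{\ell^{\,n_\ell}}{n_\ell!} \tag{5}$$
equals $w$ plus an integer linear combination of lexicographically smaller words of the same length. In particular, the elements (5) form a $K$-basis of $\operatorname{Sh}(V)$.

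For a Lyndon word $\ell$ and $i\ge0$, put
$$x_{\ell,i}=\frac{\ell^{\,p^i}}{(p^i)!},\qquad u_i=\frac{(p^{i+1})!}{p\,((p^i)!)^p}.$$
The element $x_{\ell,i}$ has weight $p^i|\ell|$. Since $v_p((p^i)!)=(p^i-1)/(p-1)$, the number $u_i$ is a unit of $K$.

**Lemma 2.** *The algebra $\operatorname{Sh}(V)$ has the presentation*
$$\operatorname{Sh}(V)\cong K[x_{\ell,i}]\big/\big(x_{\ell,i}^p-p\,u_i\,x_{\ell,i+1}\big), \tag{6}$$
*where $\ell$ runs over the Lyndon words and $i\ge0$.*

*Proof.* The relations hold by definition. The algebra they define is spanned by the monomials with all exponents less than $p$.

If $n=\sum a_ip^i$ is a base $p$ expansion, then $v_p(n!)=\sum a_i\,v_p((p^i)!)$. Hence $\prod_i x_{\ell,i}^{a_i}$ is a unit multiple of $\ell^n/n!$. The spanning monomials therefore map bijectively, up to units, onto the basis (5). ∎

It follows that
$$Q(\operatorname{Sh}(V))=\bigoplus_\ell K\,x_{\ell,0}\ \oplus\bigoplus_{\ell,\ i\ge1}\mathbb F_p\,x_{\ell,i}. \tag{7}$$
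Thus $\tau_n(V)$ is killed by $p$, and it is zero unless $p\mid n$. The decomposition (7) depends on the basis, but the torsion has a natural description.

**Lemma 3.** *For $m\ge1$, the map $a\mapsto a^p/p$ induces an isomorphism, natural in $V$,*
$$Q_m(V)/pQ_m(V)\ \xrightarrow{\ \sim\ }\ \tau_{pm}(V).$$

*Proof.* By (6), the Frobenius endomorphism of $\operatorname{Sh}(V)/p$ kills every generator, and hence kills the augmentation ideal. Since $\operatorname{Sh}(V)$ is torsion-free, the element $\delta(a)=a^p/p$ is well defined for $a$ of positive weight, and $\delta$ is natural in $V$.

For $a,b$ of positive weight, the three elements
$$\delta(a+b)-\delta(a)-\delta(b)=\sum_{j=1}^{p-1}\frac1p\binom pj a^jb^{p-j},\qquad \delta(ab)=a^p\delta(b),\qquad p\,\delta(a)=a^p$$
lie in the square of the augmentation ideal. So $\delta$ induces an additive map $Q_m(V)/p\to\tau_{pm}(V)$.

By (7), the source has $\mathbb F_p$-basis $\{x_{\ell,i}:p^i|\ell|=m\}$, and the target has $\mathbb F_p$-basis $\{x_{\ell,i+1}:p^i|\ell|=m\}$. Since $\delta(x_{\ell,i})=u_ix_{\ell,i+1}$, the map is an isomorphism. ∎

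We obtain two short exact sequences of functors, for every $m\ge1$:
$$0\to Q_m/p\to Q_{pm}\to\overline Q_{pm}\to0, \tag{8}$$
$$0\to\overline Q_m\xrightarrow{\ p\ }Q_m\to Q_m/p\to0. \tag{9}$$
The second is exact because the kernel of multiplication by $p$ on $Q_m$ is $\tau_m$. Spliced together, they give
$$0\to\overline Q_m\to Q_m\to Q_{pm}\to\overline Q_{pm}\to0 .$$
We next show that, for $m\geq2$, both middle terms become acyclic when evaluated on the simplicial $2$-sphere.

### 4.2. Evaluation on the 2-sphere

Let $E$ be the reduced free simplicial $K$-module on the pointed simplicial set $S^2=\Delta^2/\partial\Delta^2$. It is finitely generated and free in each degree. Its normalised chain complex is $K$ in degree $2$, so $E^\vee\cong DK[-2]$.

We apply functors to $E$ degreewise, and write $\pi_j$ for the homology of a simplicial module. By (4),
$$K\otimes A_n\ \text{ is the $K$-dual of the normalised chain complex of }\ \overline Q_n(E). \tag{10}$$

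**Lemma 4.** *The map of simplicial algebras $\operatorname{Sym}(E)\to\operatorname{Sh}(E)$ extending the identity of $E$ is a weak equivalence.*

*Proof.* In weight $n\ge1$ this is the symmetrisation map
$$s:\operatorname{Sym}^nE\to E^{\otimes n},\qquad v_1\cdots v_n\mapsto\sum_{\sigma\in\mathfrak S_n}v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(n)}.$$
Let $q:E^{\otimes n}\to\operatorname{Sym}^nE$ be the projection.

The simplicial modules $E^{\otimes n}$ and $\operatorname{Sym}^nE$ are the reduced free modules on $(S^2)^{\wedge n}$ and $(S^2)^{\wedge n}/\mathfrak S_n$. The realisations of these simplicial sets are the one-point compactifications of $\mathbb C^n$ and $\mathbb C^n/\mathfrak S_n$. The elementary symmetric functions identify $\mathbb C^n/\mathfrak S_n$ with $\mathbb C^n$. So both realisations are $2n$-spheres, and both simplicial modules have homology $K$, concentrated in degree $2n$.

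The map $q$ is induced by the map from the roots of a monic polynomial to its coefficients, which has degree $n!$. The composite $sq=\sum_\sigma\sigma$ also acts by $n!$, because permutations of the coordinates of $\mathbb C^n$ preserve orientation. As $K$ is torsion-free, $s$ induces an isomorphism on $\pi_{2n}$. ∎

To pass to indecomposables we use the cotangent complex. For an augmented commutative $K$-algebra $S$, let
$$\mathbf Q(S)=\mathbb L_{S/K}\otimes^{\mathbf L}_SK .$$
This is a functorial chain complex with a natural map $\mathbf Q(S)\to Q(S)$ that is an isomorphism on $H_0$. For simplicial $S$, apply $\mathbf Q$ degreewise and take the total complex. We need the following standard properties ([Qu]; [Il, II.1.2 and III.3.2]).

* **(Q1)** A weak equivalence of simplicial augmented commutative $K$-algebras induces a quasi-isomorphism on $\mathbf Q$.
* **(Q2)** The functor $\mathbf Q$ commutes with filtered colimits.
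* **(Q3)** Let $S=K[x_1,\dots,x_r]/(f_1,\dots,f_s)$, augmented by $x_i\mapsto0$, where $f_1,\dots,f_s$ is a regular sequence with zero constant terms. Then $\mathbf Q(S)$ is quasi-isomorphic to the complex $K^s\to K^r$, in degrees $1$ and $0$, given by the linear parts of the $f_j$.

**Lemma 5.** *For every $n\ge2$, we have $\pi_*Q_n(E)=0$.*

*Proof.* Let $V$ be finitely generated and free. By (6), $\operatorname{Sh}(V)$ is a filtered colimit of algebras of the following form: take finitely many Lyndon words $\ell$, the variables $x_{\ell,0},\dots,x_{\ell,r}$ for each of them, and the relations
$$x_{\ell,i}^p-pu_ix_{\ell,i+1}\qquad(0\le i<r).$$
Order these relations by decreasing $i$. Each is then monic in a variable that does not occur in the preceding ones, so they form a regular sequence. Their linear parts $-pu_ix_{\ell,i+1}$ are linearly independent over $K=\mathbb Z_{(p)}$.

By (Q2) and (Q3), the map $\mathbf Q(\operatorname{Sh}(V))\to Q(\operatorname{Sh}(V))$ is a quasi-isomorphism. The same holds for the polynomial algebra $\operatorname{Sym}(V)$.

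Apply this in each simplicial degree. It shows that both vertical maps in the commutative square
$$\begin{array}{ccc}
\mathbf Q(\operatorname{Sym}E)&\longrightarrow&\mathbf Q(\operatorname{Sh}E)\\
\downarrow&&\downarrow\\
E&\longrightarrow&\bigoplus_{n\ge1}Q_n(E)
\end{array}$$
are quasi-isomorphisms. The top map is a quasi-isomorphism by Lemma 4 and (Q1), so the bottom map is one too. The bottom map is the inclusion of the summand $Q_1(E)=E$. All the other summands are therefore acyclic. ∎

### 4.3. The recursion

Let $n\ge2$. There are three cases.

*If $p\nmid n$,* then $\overline Q_n=Q_n$. By Lemma 5, $\pi_*\overline Q_n(E)=0$.

*If $n=p$,* then (8) and Lemma 5 give $\pi_j\overline Q_p(E)\cong\pi_{j-1}(E/p)$. This is $\mathbb Z/p$ for $j=3$ and zero otherwise.

*If $n=pm$ with $m\ge2$,* then (8), (9) and Lemma 5 give
$$\pi_j\overline Q_{pm}(E)\cong\pi_{j-1}\big(Q_m(E)/p\big)\cong\pi_{j-2}\overline Q_m(E).$$

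By induction, $\overline Q_n(E)$ is acyclic unless $n=p^k$. In that case its only homology is $\mathbb Z/p$, in degree $2k+1$.

The normalised complex of $\overline Q_n(E)$ consists of finitely generated free $K$-modules. By (10) and the universal coefficient theorem, $K\otimes A_n$ is acyclic unless $n=p^k$. In that case its only cohomology is
$$H^{2k+2}(K\otimes A_{p^k})\cong\operatorname{Ext}^1_K(\mathbb Z/p,K)\cong\mathbb Z/p .$$
Since $p$ was arbitrary, this proves Theorem D, and with it Theorems A and B. ∎

## 5. Proof of Proposition C

When $G$ has $p$-torsion and $p\mid c$, stabilisers of order $p$ appear in the decomposition (3). They act on $\operatorname{Lie}(c)$ through fixed-point-free permutations of order $p$. These are the same permutations that produce the non-projective summands in [ET].

Write $c=pm$, and let $H\le G$ have order $p$. Start with any presentation of $G$, and adjoin a set $I$ of new free generators, all mapping to $1$. By (2), the new relation module is $M\oplus W$, where $W=\mathbb Z[G\times I]$. So $L^c(W)_G$ is a direct summand of $L^c(M\oplus W)_G$.

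For each $m$-element subset $J\subseteq I$, the set $H\times J\subseteq G\times I$ has $c$ elements and stabiliser $H$. Different subsets $J$ give different $G$-orbits. The component of $L^c(W)$ that is multilinear in $H\times J$ is the integral Lie module $\Lambda=\operatorname{Lie}(c)$. Each nonidentity element of $H$ acts on it as a product of $m$ disjoint $p$-cycles. As in (3), $L^c(W)_G$ therefore has a direct summand $\bigoplus_J\Lambda_H$.

It remains to show that $\Lambda_H$ has an element of order $p$. Put $r=\operatorname{rank}\Lambda$. By the classical character formula for the Lie module [Re, Ch. 8], a product of $m$ disjoint $p$-cycles has trace $\chi=-p^{m-1}(m-1)!$ on $\Lambda$. Hence
$$\operatorname{rank}\Lambda_H=\frac{r+(p-1)\chi}{p}<\frac rp .$$
On the other hand, a generator of $H$ acts unipotently on $\Lambda/p$, with Jordan blocks of size at most $p$. The number of blocks is $\dim_{\mathbb F_p}(\Lambda_H/p)$, so this dimension is at least $r/p$.

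The finitely generated group $\Lambda_H$ therefore has $p$-torsion. For infinite $I$, the $p$-primary torsion of the new presentation has cardinality at least $|I|$. ∎

## 6. Two further consequences

Let $G$ have no element of order $p$, and let $c=p^k$ with $k\ge1$.

**Homology of higher relation modules.** Dimension shifting in Theorem B(1) gives
$$H_i(G,\gamma_cR/\gamma_{c+1}R)\cong H_{i+2k+2}(G,\mathbb Z/p)\qquad(i\ge1).$$

**A Hopf-type formula.** Emmanouil and Mikhailov [EM, Lemma 4.2 and Remark 4.3(i)] showed that the limit of the groups $\gamma_cR/[\gamma_cR,F]$, over the category of free presentations of $G$, equals the limit of their torsion subgroups. This category is connected, and by Theorem A the torsion subgroups form a constant functor on it. Hence
$$\varprojlim\ \gamma_{p^k}R/[\gamma_{p^k}R,F]\cong H_{2k+2}(G,\mathbb Z/p).$$
This extends the formulas of [IM] and [GIM] to all prime powers.
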